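# Beyond the Dyson singularity in wires of any width and in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishna and Bhatt showed that Dyson's band-center singularity in a random hopping chain becomes tunable when the logarithms of the hoppings have power-law tails of index $\alpha<2$. We extend this result, with proofs, beyond the single chain. For square-lattice wires we find the exponent of the integrated density of states $N(E)$ for every width and every tail index. Even widths have a singularity for all $\alpha$. Odd widths return to Dyson's law at $\alpha=2$, $1$ or $2/3$, depending on the width. On $\mathbb Z^d$ with $d\ge2$ and a weak-bond tail of index $\alpha<1/(2d)$, we obtain the amplitude as well: $N(E)\sim\mathbb P(t^2<E)^{2d}$.

## 1. Introduction

When does a disordered solid remember the distribution of its disorder? Usually its low-energy properties depend only on symmetry and dimension. A standard example is a chain with random nearest-neighbor hopping. The fraction $N(E)$ of its states in $[-E,E]$ vanishes as $|\ln E|^{-2}$ for all commonly occurring distributions [1–3].

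Krishna and Bhatt [4,5] identified a way out of this universality. If the logarithms of the hoppings have tails of index $\alpha<2$, then $N(E)\propto|\ln E|^{-\alpha}$. Their derivation turns the Schrödinger equation into a scalar recursion, and the recursion into a Lévy flight. No scalar recursion is available once two chains are coupled.

In this paper we work instead with determinants, viewed as signed sums over dimer coverings. This lets us treat wires of arbitrary width and lattices of arbitrary dimension. The exponent is then governed by the number of exceptional bonds needed to obstruct a covering. For a chain that number is one.

## 2. The disordered hopping model

For the chain, Dyson's law was proved for general finite-variance disorder by Kotowski and Virág [6]. Heavy tails were studied in quantum magnets by Karevski et al. [7], in a continuum model by Bienaimé and Texier [8], and recently by a combinatorial method described in [9].

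For coupled chains with well-behaved disorder, Brouwer, Mudry and Furusaki [10] predicted Dyson's law at odd width and $N(E)\propto E|\ln E|$ at even width. In two dimensions one expects $N(E)$ to be a stretched exponential in $|\ln E|$ [11,12]. Rigorous bounds $N(E)=O(1/|\ln E|)$ hold when the hoppings are bounded and, in one direction, bounded away from zero [13,14]. We know of no earlier determination of the heavy-tailed singularity for this model beyond the chain. The link between low-energy states and optimal monomer–dimer coverings, which we make quantitative, is due to Motrunich, Damle and Huse [12].

The Hamiltonian is
$$H=\sum_{e=\{x,y\}}t_e\,(c_x^\dagger c_y+c_y^\dagger c_x),$$
on the wire $\mathbb Z\times\{1,\dots,W\}$ or on $\mathbb Z^d$. The $t_e>0$ are independent and identically distributed. **We assume throughout that $w=-\ln t$ has a bounded density.** We define $N(E)$ as the limiting number of eigenvalues per site in $[-E,E]$ for large boxes, and write $h=\ln(1/E)$. The notation $f\asymp g$ means that $f/g$ stays between two positive constants.

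For wires we allow both tails of Ref. [5]:
$$\mathbb P(w>s)\asymp s^{-\alpha_0},\qquad \mathbb P(w<-s)\asymp s^{-\alpha_\infty},\qquad \alpha=\min(\alpha_0,\alpha_\infty)<\infty .$$
An infinite index means decay faster than every power. Put
$$\beta=\begin{cases}\alpha,&W=1,\\ \min(3\alpha_0,\ \alpha+\alpha_\infty),&W=2,\\ 2\alpha,&W=3,\\ 3\alpha,&W\ge4.\end{cases}$$

**Theorem 1.** *As $E\to0$,*
$$N(E)\asymp\begin{cases}h^{-\beta},& W\text{ even, or }\beta<2,\\ h^{-2},& W\text{ odd and }\beta>2.\end{cases}$$
*If $W$ is odd and $\beta=2$, then $ch^{-2}\le N(E)\le Ch^{-2}\ln h$.*

In higher dimensions no particular form of the weak-bond tail is needed. Let
$$q(s)=\mathbb P(w>s),\qquad I(h)=\int_0^h q(s/2)^{2d}\,ds .$$

**Theorem 2.** *Let $d\ge2$ and $\mathbb E\ln^+t<\infty$. For every $\delta>0$ there is $C_\delta$ such that, for all $h>0$,*
$$\Big|\int_0^hN(e^{-s})\,ds-I(h)\Big|\le\delta I(h)+C_\delta. \tag{1}$$
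*Thus $\ln^+(1/|E|)$ is integrable against the density of states if and only if $I(\infty)<\infty$. If $q$ is regularly varying with index $-\alpha$ and $0\le\alpha<1/(2d)$, then*
$$N(E)\sim q(h/2)^{2d}=\mathbb P(t^2<E)^{2d}. \tag{2}$$

Call the sublattices $A$ and $B$, and let $T_U$ be the $A\times B$ block of $H$ in a region $U$. A minor of $T_U$ is a signed sum of weights $t^M=\prod_{e\in M}t_e$ over matchings $M$. We use three elementary facts.

- **Interlacing.** Deleting $r$ sites changes the number of eigenvalues in $[-E,E]$ by at most $2r$.
- **Trial states.** Suppose $r$ nonzero vectors satisfy $\|H\psi\|\le E\|\psi\|$, have disjoint supports, and have images with disjoint supports. Then there are at least $r$ eigenvalues in $[-E,E]$.
- **Peeling.** If $P=t_eP_1+P_0$, with $P_0,P_1$ independent of $t_e$, then
$$\mathbb P\big(|P|<e^{-s}|t_eP_1|\big)\le Ce^{-s}. \tag{3}$$

The last bound holds because, for $s\ge1$, the event confines $w_e$ to an interval of length $O(e^{-s})$. To *peel* a matching $M$ is to apply (3) successively to its bonds. This bounds a determinant below in terms of $t^M$ times its coefficient. Conditioning a group of bonds on an event of probability $p$ multiplies the bound (3) for those bonds by at most $1/p$.

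## 3. The wire at zero energy

### 3.1 Sectors

We use the standard description of dimers by non-intersecting paths. Let $(x,y)\in A$ when $x+y$ is even. Fix a matching and a cut between two columns. A row carries a *particle* at this cut in either of two cases:

- its horizontal bond is used and has its left end in $A$;
- its horizontal bond is unused and has its left end in $B$.

Otherwise it carries a hole.

Particles and holes go straight through horizontally matched sites. A vertical dimer moves a particle from its $A$ end to its $B$ end. An unmatched $A$ site absorbs a particle, and an unmatched $B$ site emits one. A perfect matching therefore has a conserved particle number $k$, its *sector*. The *central* sectors are $k_0=\lfloor W/2\rfloor$ and $W-k_0$. A cut crossed by no dimers, or by $W$ dimers, lies in a central sector.

A *piece* $U$ is a run of at least three columns. A *boundary state* is a set of sites in its two end columns, regarded as matched outward and deleted. Let $Z_k(U)$ be the largest absolute determinant left by a boundary state with $k$ particles at both ends. It is almost surely positive. Let $Z_*(U)$ be the largest absolute minor of $T_U$ of any size. Define
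$$\zeta_k=\ln Z_k,\qquad S^\pm=\zeta_{k_0\pm1}-\zeta_{k_0},$$
omitting $S^-$ when $W=1$.

**Lemma 3.**

(a) $\zeta_{k-1}+\zeta_{k+1}\le2\zeta_k+C_0$, where $C_0\ge0$ depends only on $W$.

(b) Reflection about a column turns $\zeta_k$ of a piece into $\zeta_{W-k}$ of its image.

(c) Any two configurations with the same particle number can be joined by a matching across $m=2W^2+1$ columns.

(d) Each central sector has a perfect matching of the wire containing any one prescribed bond if $W\ge2$, and any two prescribed disjoint bonds if $W\ge4$.

The proof is in the Appendix.

### 3.2 Regeneration

Fix $K$ with $\mathbb P(|w|\le K)\ge1/2$. A *connector* is a run of $m$ columns in which every bond touching the run is conditioned on $|w|\le K$. Suppose a connector joins pieces $U'$ and $U''$ into $U$. Given $U'$ and $U''$, the difference
$$\zeta_k(U)-\zeta_k(U')-\zeta_k(U'')$$
has an exponential tail, uniformly in $U'$ and $U''$.

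To see this, expand a determinant of $U$ in the connector's hoppings. There are boundedly many terms. Each is a bounded matching weight times a minor of $U'$ and a minor of $U''$, which gives the upper bound. For the lower bound, take maximizing boundary states for $U'$ and $U''$, join them by Lemma 3(c), and peel that matching.

Now divide the wire periodically into *slots* of $2m+3$ columns, separated by three columns. A slot consists of $m$ columns, a three-column *core* $O$, and $m$ more columns. Given a large constant $\Gamma$, call a slot a *joint* if both outer parts satisfy the connector condition and
$$S^+(O)+S^-(O)\le-\Gamma\quad(W\text{ even}),\qquad |S^+(O)|\ge\Gamma\quad(W\text{ odd}). \tag{4}$$
We also require $|w_e|\le\Gamma'$ inside the core and $|\zeta_k(O)|\le\Gamma'$ for all $k$.

For large $\Gamma'$ this event has probability in $(0,1)$. Indeed, let the $W$ hoppings across one inner cut of the core all tend to zero, or all tend to infinity. At least one of these limits is allowed by the distribution. The central sector of the empty, respectively full, cut then dominates all others, which gives (4).

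The joints split the wire into independent, identically distributed *segments* $U_1,U_2,\dots$. Their lengths $\ell_i$ are odd and have exponential tails. Let $O_i$ be the core following $U_i$, and let $U_{ij}$ run from $U_i$ through $U_j$. The law of each $U_{ij}$ and each $O_i$ is invariant under reflection about its middle column.

Applying the connector estimate twice gives
$$\zeta_k(U_{il})=\zeta_k(U_{ij})+\zeta_k(O_j)+\zeta_k(U_{j+1,l})+\varepsilon, \tag{5}$$
and the same decomposition for $S^\pm$. Conditionally on the three pieces on the right,
$$\mathbb E\,e^{\theta_0|\varepsilon|}\le e^{\theta_0C_1}. \tag{6}$$
The positive constants $\theta_0,C_1$ **do not depend on $\Gamma$**.

We measure the obstruction in a segment by
$$X_i=\ln\big(|U_i|\,Z_*(U_i)\big)-\min_{k\text{ central}}\zeta_k(U_i).$$

**Lemma 4.** *For $s\ge1$, $\ \mathbb E[\ell_i;\,X_i>s]\le Cs^{-\beta}$.*

*Proof.* Condition on $\ell=\ell_i$. Call a bond of $U=U_i$ weak if $w>s$ and strong if $w<-s$. Call $U$ *tame* if the number of such bonds is zero for $W=1$, at most one for $W=3$, and at most two for $W\ge4$. For $W=2$, allow at most one such bond, or exactly two weak ones.

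The probability that $U$ is not tame is at most $C\ell^3s^{-\beta}$. Here we use that conditioning the slots in $U$ not to be joints changes the probability of a three-bond event by at most a constant factor.

Let $U$ be tame, $M$ a matching in $U$, and $k$ central. We claim that some perfect matching $M'$ in sector $k$ contains the strong bonds of $M$ and no weak bond of $U$. This is trivial for $W=1$. Otherwise, prescribe the strong bonds of $M$. For each weak bond not yet touched, prescribe a non-weak bond at its $A$ end, disjoint from those already prescribed. This is possible since degrees are at least three. Now apply Lemma 3(d).

The one case not covered is two weak bonds with $W=2$. The ladder has three disjoint central matchings: all rungs, and the two coverings by parallel horizontal pairs. One of them avoids both bonds.

Restricted to $U$, the matching $M'$ satisfies $t^{M'}\ge e^{-s|U|}t^M$. It can be taken from a fixed list of $O(\ell^2)$ matchings. Except with probability $C\ell^3e^{-s}$, no step in peeling any of them loses more than a factor $e^s$. Since $Z_*\le4^{|U|}\max_Mt^M$, we obtain $X_i\le C\ell s$ outside these exceptional events.

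Rescaling $s$ gives $\mathbb P(X_i>s\mid\ell)\le C\ell^{3+\beta}s^{-\beta}$. Multiply by $\ell$ and average. ∎

### 3.3 Competition between sectors

Let $n_0=\lfloor ch^\beta\rfloor$ if $W$ is even or $\beta<2$. For odd $W$, let $n_0=\lfloor ch^2/\ln h\rfloor$ if $\beta=2$, and $n_0=\lfloor ch^2\rfloor$ if $\beta>2$.

**Proposition 5.** *Take $\Gamma$ large, then $c$ small, then $h$ large.*

*(i) With probability at least $3/4$, we have $X_i\le h/8$ and $S^\pm(U_{ij})\le h/2$ for all $i\le j\le n_0$.*

*(ii) For odd $W$ and $n=\lceil h^2\rceil$, each of the events $S^+(U_{1n})\ge2h$ and $S^+(U_{1n})\le-2h$ has probability at least $1/28$.*

*Proof.* By Lemma 4, the condition on the $X_i$ fails with probability $O(c)$. By (6), all errors in (5) with indices at most $n_0$ are $O(\ln h)$, with probability tending to one.

We shall meet independent symmetric variables $\xi_r$ with $\mathbb P(|\xi_r|>s)\le Cs^{-\beta}$. Truncation and Kolmogorov's inequality give
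$$\mathbb P\Big(\max_{n\le n_0}\Big|\sum_{r\le n}\xi_r\Big|>\frac h{10}\Big)\le Cn_0\,\mathbb E\min(\xi_1^2/h^2,1). \tag{7}$$
The right side is $O(c)$ unless $W$ is even and $\beta\ge2$.

*Even $W$.* By reflection, $S^+$ and $S^-$ are exchangeable on each segment and core. On a segment, $S^++S^-\le C_0$ implies
$$S^+\le(S^+)_+-(S^-)_++C_0 .$$
On a core, (4) gives $S^+\le(S^+-S^-)/2-\Gamma/2$. Put
$$\xi_r=\big[(S^+)_+-(S^-)_+\big](U_r)+\tfrac12\big[S^+-S^-\big](O_r).$$
This variable is symmetric, and $|\xi_r|\le X_r+C$.

Build $U_{ij}$ from left to right using (5). By (6) and a union bound, with probability tending to one, the accumulated errors are at most $C_1(j-i)+O(\ln h)$ for all $i\le j\le n_0$. Choosing $\Gamma\ge2(C_0+C_1+1)$ yields
$$S^+(U_{ij})\le\sum_{r=i}^j(\xi_r-1)+O(\ln h).$$
For $\beta<2$, (7) finishes the argument.

For $\beta\ge2$, put $\theta=4(2\beta+1)(\ln h)/h$ and truncate the $\xi_r$ at $h/[8(2\beta+1)]$. With probability $1-O(c)$, none of the first $n_0$ is changed. The truncated variables satisfy
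$$\mathbb Ee^{\theta\xi}=\mathbb E\cosh\theta\xi\le1+C\theta^2h^{1/2}\ln h\le e^\theta .$$
A given sum $\sum(\xi_r-1)$ therefore exceeds $h/4$ with probability at most $h^{-2\beta-1}$. There are at most $n_0^2$ such sums. The same argument applies to $S^-$.

*Odd $W$.* Reflection reverses the sign of $S^+$, and $|S^+(U_r)|\le X_r$. Write
$$S^+(U_{ij})=\sum_{r=i}^jS^+(U_r)+\sum_{r=i}^{j-1}S^+(O_r)+R_{ij}.$$
The remainder $R_{ij}$ is integrable and symmetric, so it has mean zero. By (5), $R_{1n}=R_{1i}+R_{i+1,n}+\varepsilon$. The martingale $\mathbb E[R_{1n}\mid U_{1i}]$ thus differs from $R_{1i}$ by at most a constant, and its increments have bounded second moments. Doob's inequality gives
$$\mathbb E\max_{i\le n}R_{1i}^2\le C_2n, \tag{8}$$
with $C_2$ independent of $\Gamma$.

Apply (7) to $\xi_r=S^+(U_r)+S^+(O_r)$, and use (8) and (5). With probability $1-O(c)-o(1)$, all $|S^+(U_{ij})|$ are at most $2h/5+O(\ln h)$. Lemma 3(a) gives $S^-\le C_0-S^+$. This proves (i).

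For (ii), the core terms are bounded, symmetric, and at least $\Gamma$ in modulus. By the central limit theorem, their sum exceeds $\Gamma\sqrt n$ with probability at least $1/7$. Independently, the segment sum is nonnegative with probability at least $1/2$. If $\Gamma^2\ge112C_2$, then (8) gives $\mathbb P(|R_{1n}|>\Gamma\sqrt n/2)\le1/28$. Hence $S^+(U_{1n})\ge\Gamma\sqrt n/2$ with probability at least $1/28$. Take $\Gamma\ge4$ and use symmetry. ∎

## 4. Density of states of wires

We now prove Theorem 1.

### 4.1 Upper bound

Let $\Lambda_{ij}$ be $U_{ij}$ with a boundary state attaining $Z_{k_0}$ deleted. An entry of $T_{\Lambda_{1n}}^{-1}$ is a minor with two more sites removed, divided by $Z_{k_0}(U_{1n})$, up to sign.

Assign each joint to the preceding segment, and suppose the two sites belong to segments $i<j$. Between them the particle number is $k_0\pm1$. Expanding in the hoppings of the joints adjacent to $U_i$ and $U_j$ bounds the minor by
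$$C\,Z_{k_0}(U_{1,i-1})\,Z_*(U_i)\,Z_{k_0\pm1}(U_{i+1,j-1})\,Z_*(U_j)\,Z_{k_0}(U_{j+1,n}).$$
Empty pieces are omitted. If $i=j$, the three middle factors are replaced by $Z_*(U_i)$.

Decompose the denominator at the same joints using (5). Proposition 5(i) then shows that, with probability at least $1/2$,
$$\ln\|T_{\Lambda_{1n}}^{-1}\|\le\tfrac h8+\tfrac h8+\tfrac h2+O(\ln h)<h\qquad\text{for all }n\le n_0 .$$
The term $O(\ln h)$ also absorbs the logarithm of the matrix size.

Let $\tau$ be the first $n$ for which $\Lambda_{1n}$ has an eigenvalue in $[-E,E]$, or $n_0$ if that comes first. Then $\mathbb E\tau\ge n_0/2$. Restart this stopping rule after the joint following $U_\tau$.

In each cycle, delete the joints on either side of $U_\tau$ and the two boundary states. This removes boundedly many sites and leaves $\Lambda_{1,\tau-1}$ and $\Lambda_{\tau\tau}$. The first has no eigenvalue in $[-E,E]$. Neither does the second unless $X_\tau\ge h$, by Cramer's rule. Interlacing, the law of large numbers and Lemma 4 give
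$$N(E)\le C/n_0+C\,\mathbb E[\ell_1;\,X_1\ge h]\le C/n_0 .$$

### 4.2 Lower bound from exceptional bonds

We use the familiar zero modes produced by sublattice imbalance [15]. Let $\Omega$ be a finite set of $A$ sites. Designate fewer than $|\Omega|$ of its neighbors as interior, and call its other neighbors *exits*. Some $\psi\ne0$ supported on $\Omega$ has $H\psi=0$ at every interior site.

An exit $b$ can be *blocked* in two ways.

- All bonds from $\Omega$ to $b$ have $w>2h$.
- A bond from $b$ to a site $a'\notin\Omega$ has $w<-2h$, while the other bonds at $b$ and $a'$ have $t\le e^K$. We then set $\psi(a')=-(H\psi)(b)/t_{a'b}$, using different sites $a'$ for different exits.

If there are boundedly many exits and all are blocked, then $\|H\psi\|\le Ce^{-2h}\|\psi\|$. So $\psi$ is a trial state. We make three choices of $\Omega$.

1. For $W\ge2$, take one site on the edge of the wire. It has three exits. They are blocked with probability at least $ch^{-3\alpha_0}$ and, if $W\ge3$, with probability at least $ch^{-3\alpha}$.

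2. For $W=1$ or $3$, take the $A$ sites in a run whose end columns have $A$ in the odd rows. The $B$ sites of the run are interior. Each end has $(W+1)/2$ exits and is blocked with probability at least $ch^{-\beta}$.

3. For $W=2$, take the $A$ sites of a run together with the $A$ site of the next column on the right. The left end has one exit. The right end has two. Block the one adjacent to two sites of $\Omega$ by a strong horizontal bond, and the other in either way. Each end is blocked with probability at least $ch^{-\alpha-\alpha_\infty}$.

Use the choice that realizes $\beta$. In the last two cases, a window of $\lceil h^\beta\rceil$ columns has a blocked left end in its first half and a blocked right end in its second half with probability bounded below. Well-separated sites or windows give disjoint trial states. Thus $N(E)\ge ch^{-\beta}$.

### 4.3 Lower bound from accumulated fluctuations

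Let $W$ be odd. Take consecutive runs $U',U''$ of $\lceil h^2\rceil$ segments each, the joint between them, and the two adjoining outer connectors. Delete a fixed boundary state with $k_0+1$ particles on the left and $k_0$ on the right.

The resulting region $\Lambda$ has one excess $A$ site. The cofactors $\psi(a)=\pm\det T_{\Lambda\setminus a}$, with alternating signs, satisfy $H\psi=0$ in $\Lambda$. Hence $\|H\psi\|$ is at most a constant times the largest $|\psi(a)|$ in the first two or last two columns. Expanding in the outer connectors and the middle joint bounds these amplitudes, respectively, by
$$C\,Z_{k_0}(U')Z_{k_0}(U'')\qquad\text{and}\qquad C\,Z_{k_0+1}(U')Z_{k_0+1}(U'').$$

Choose boundary states attaining $Z_{k_0+1}(U')$ and $Z_{k_0}(U'')$. By Lemma 3(c), they can be joined to each other and to the outer boundary state, with one particle absorbed at a site $a_*$ of the middle core. Peeling this matching shows that
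$$|\psi(a_*)|\ge c\,Z_{k_0+1}(U')Z_{k_0}(U'')$$
with conditional probability at least $1/2$.

By Proposition 5(ii), the events $S^+(U')\ge2h$ and $S^+(U'')\le-2h$ occur together with probability at least $28^{-2}$. When all three events hold, $\|H\psi\|\le Ce^{-2h}\|\psi\|$. Successive regions are separated by a core, so $N(E)\ge ch^{-2}$. This completes the proof of Theorem 1. ∎

## 5. Density of states in higher dimensions

### 5.1 Reduction to a covering problem

For a large cube $\Lambda\subset\mathbb Z^d$, define the optimal monomer–dimer cost
$$G=\min_M\Big[2\sum_{e\in M}w_e^++h\,(|\Lambda|-2|M|)\Big],$$
where $w^+=\max(w,0)$ and $M$ ranges over all matchings.

**Lemma 6.** *Every limit point of $\mathbb EG/|\Lambda|$ differs from $\int_0^hN(e^{-s})\,ds$ by at most a constant independent of $h$.*

*Proof.* Let $F=-\ln|\det(H_\Lambda-iE)|$. Summing over the eigenvalues $\lambda$,
$$F=\sum_\lambda\min\big(h,\ln^+|\lambda|^{-1}\big)-\sum_\lambda\ln^+|\lambda|+O(|\Lambda|).$$
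The first sum, divided by $|\Lambda|$, converges in mean to the integral in the lemma. The second has mean $O(|\Lambda|)$, by Hadamard's inequality for $1+H_\Lambda^2$.

By the Cauchy–Binet formula, $e^{-F}=\sum P^2$. Here $P$ ranges over the minors of $T_\Lambda$, each of size $r$ being multiplied by $E^{|\Lambda|/2-r}$. The square of the largest monomial in these polynomials is $e^{-G'}$, where $G'$ is $G$ with $w$ in place of $w^+$. We have $\mathbb E|G-G'|=O(|\Lambda|)$, and counting monomials gives $F\ge G'-C|\Lambda|$.

For the opposite bound, treat one hopping $t$ at a time. Replace each polynomial $a_it+b_i$ in the current family by the two polynomials $a_it$ and $b_i$. The new maximum modulus is attained at an index maximizing $|a_i|$ or at one maximizing $|b_i|$. These two indices do not depend on $t$. The logarithm of the maximum therefore rises by at most the sum, over these two indices, of
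$$-\ln\big(1-e^{-|w-\ln|a_i/b_i||}\big).$$
This has bounded mean because $w$ has bounded density. After all bonds are treated, only monomials remain. Thus $\mathbb EF\le\mathbb EG'+C|\Lambda|$. ∎

Let $\omega_x$ be the smallest $w_e^+$ among the $2d$ bonds at $x$, and let $m_x=\min(h,2\omega_x)$. Then $\mathbb Em_x=I(h)$. A dimer $e=\{a,b\}$ costs at least $m_a+m_b-\min(m_a,m_b)$, and a monomer at $x$ costs at least $m_x$. Hence
$$\frac{\mathbb EG}{|\Lambda|}\ge I(h)-d\int_0^hq(s/2)^{4d-1}\,ds .$$
Since $q\to0$, this gives the lower bound in (1).

### 5.2 Contours

For the upper bound we use Egerváry's theorem [16]. It states that the maximum weight of a bipartite matching equals the minimum total of nonnegative site variables whose sum on each bond is at least that bond's weight.

Apply it to the weights $2h-2w_e^+$, and subtract the site variables from $h$. We obtain numbers $y_x\in[-h,h]$ with $\sum_xy_x=G$ and
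$$y_a+y_b\le2w_{ab}^+. \tag{9}$$
Replace $y$ by $\min(y,0)$ on the boundary of $\Lambda$ and extend it by zero. Then (9) holds on all bonds of $\mathbb Z^d$, and $G\le\sum_xy_x+h|\partial\Lambda|$.

Let $\sigma=1$ on $A$ and $\sigma=-1$ on $B$. Then
$$\sigma_xy_x=\int_{-h}^h\chi_z(x)\,dz,\qquad \chi_z(x)=\mathbf 1\{\sigma_xy_x>z\}-\mathbf 1\{z<0\}.$$
Split the bonds across which $\chi_z$ changes into *contours*, two bonds being adjacent when they share a plaquette.

The gradient of $\chi_z$ restricted to a contour $\gamma$ has zero circulation around every plaquette. Since $d\ge2$, it is the gradient of a finitely supported function $\varphi_\gamma$, and $\chi_z=\sum_\gamma\varphi_\gamma$. The difference $\varphi_\gamma-\chi_z$ is constant on each plaquette containing a bond of $\gamma$, hence on all endpoints of $\gamma$. So $\varphi_\gamma$ takes only two values, and is $\pm1$ times the indicator of a finite set $\Omega_\gamma$. We regard this sign as part of the contour.

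Let $\gamma^+$ consist of the bonds of $\gamma$ with $\varphi_\gamma(a)-\varphi_\gamma(b)=1$, where $a\in A$. Let $\gamma^-$ be the rest. Every site has degree $2d$, so
$$\iota(\gamma):=\sum_x\sigma_x\varphi_\gamma(x)=\frac{|\gamma^+|-|\gamma^-|}{2d}\in\mathbb Z .$$
If $\iota(\gamma)>0$, then either $|\gamma^+|\ge2d+1$, or $\gamma=\gamma^+$ is the *star* of $2d$ bonds at one site.

Let $D(\gamma)\le2h$ be the measure of the set of levels $z$ at which $\gamma$ occurs. By (9), for every bond $e$,
$$\sum_{\gamma:\,e\in\gamma^+}D(\gamma)\le2\min(w_e^+,h). \tag{10}$$

### 5.3 Counting the contours

Let $V=\{x\in\Lambda:2\omega_x>h\}$ be the set of weakly coupled sites. Its density is $p=q(h/2)^{2d}$, and $hp\le I(h)$. We first pair off most of these sites between the sublattices.

Fix a large $\mu_0$. For large $h$, choose an even $L$ such that $\mu=pL^d/2\in[\mu_0,2\mu_0]$. Note that $L\to\infty$ as $h\to\infty$. Take $\Lambda$ to be a union of blocks of side $L$. In each block, the numbers $N_A,N_B$ of sites of $V$ on the two sublattices are each binomial with mean $\mu$. Select $\min(N_A,N_B,\lfloor\mu\rfloor)$ sites of each kind, and call the selected set $V'$. Then
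$$\mathbb E|V\setminus V'|\le3p|\Lambda|/\sqrt{\mu_0}.$$
If $p=0$, simply take $V'=\varnothing$.

With $Q(\gamma)=\sum_{x\in V'}\sigma_x\varphi_\gamma(x)$, we have
$$\sum_xy_x\le h|V'|+\sum_\gamma D(\gamma)\,[\iota(\gamma)-Q(\gamma)]. \tag{11}$$
Only blocks met by $\gamma$ contribute to $Q$, and there are at most $C(1+|\gamma|/L)$ of them. So there is $R=R(\mu_0)\ge8d$ such that, for large $h$,
$$|Q(\gamma)|\le|\gamma|/(4d)\qquad\text{whenever }|\gamma|\ge R .$$
The positive terms in the contour sum fall into three groups.

**Stars with $Q=0$.** These are centered at sites outside $V'$. By (10), their contribution plus $h|V'|$ is at most $\sum_xm_x+h|V\setminus V'|$.

**Other contours with $Q=0$ or $|\gamma|\ge R$.** A positive term requires $j:=|\gamma^+|\ge\max(2d+1,|\gamma|/4)$, and is at most $4jD(\gamma)$. Fix a large $K'$.

Consider first the contours in which at least half the bonds of $\gamma^+$ have $w\le K'$. Charging them to those bonds and using (10) bounds their total by $CK'|\Lambda|$.

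For any other contour, more than $j/2$ bonds of $\gamma^+$ have $w>K'$, and $D(\gamma)\le2\min(h,\min_{\gamma^+}w^+)$. There are at most $C^j|\Lambda|$ possible contours with a given $j$. Their expected contribution per site is therefore at most
$$\sum_{j\ge2d+1}C^j\Big[K'q(K')^{j/2}+\int_{K'}^hq(s)^j\,ds\Big]\le C'+C'\int_0^hq(s)^{2d+1}\,ds,$$
provided $q(K')$ is small enough.

**Contours with $Q\ne0$ and $|\gamma|<R$.** Here $\Omega_\gamma$ contains a site $x\in V'$. For each $x$ there are at most $C_R$ such contours, all within a bounded distance of $x$.

If $\Omega_\gamma$ contains a second site of $V$, we use $D\le2h$. The expected contribution per site is at most $C_Rh\,q(h/2)^{4d-1}=o(hp)$.

If $\gamma^+$ contains a bond not incident to $x$, that bond is independent of the event $x\in V$. By (10), the expected contribution per site is at most $C_R\,p\,\mathbb E\min(w^+,h)=o(hp)$.

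In the remaining case, $Q=\pm1$ and $\gamma^+$ lies in the star of $x$. If $Q=1$, then $\iota\le1$. If $Q=-1$, every bond of $\gamma$ at $x$ belongs to $\gamma^-$, so $\gamma^+$ is empty and $\iota\le-1$. In neither case is the term positive.

Combining the three groups with (11),
$$\limsup_{\Lambda}\frac{\mathbb EG}{|\Lambda|}\le\Big(1+\frac3{\sqrt{\mu_0}}+o(1)\Big)I(h)+C+C\int_0^hq(s)^{2d+1}\,ds .$$
Since $\mu_0$ is arbitrary, Lemma 6 gives (1). Letting $h\to\infty$ in (1) gives the integrability criterion.

Finally, suppose $q$ is regularly varying with $2d\alpha<1$. Karamata's theorem gives $I(h)\sim h\,q(h/2)^{2d}/(1-2d\alpha)$. The function $N(e^{-s})$ is monotone, so the monotone density theorem [17, Theorem 1.7.2] allows us to differentiate this asymptotic relation. This yields (2) and proves Theorem 2. ∎

## 6. Conclusion

The tunable singularity of Refs. [4,5] occurs in wires of every width and in every dimension. Table 1 collects the results.

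| Geometry | $N(E)$, with $h=\ln(1/E)$ | Return to Dyson's law |
|---|---|---|
| $W=1$ (exponent of [4,5]) | $\asymp h^{-\min(\alpha,2)}$ | $\alpha>2$ |
| $W=2$ | $\asymp h^{-\min(3\alpha_0,\,\alpha+\alpha_\infty)}$ | no threshold |
| $W=3$ | $\asymp h^{-\min(2\alpha,2)}$ | $\alpha>1$ |
| $W=4,6,\dots$ | $\asymp h^{-3\alpha}$ | no threshold |
| $W=5,7,\dots$ | $\asymp h^{-\min(3\alpha,2)}$ | $\alpha>2/3$ |
| $\mathbb Z^d$, $d\ge2$, $\alpha<1/(2d)$ | $\sim(2^\alpha b_0/\alpha)^{2d}\,h^{-2d\alpha}$ | not applicable |

*Table 1. The last row assumes $\alpha_\infty>1$ and the hopping density $b_0/(t|\ln t|^{\alpha+1})$ near zero, as in [5]. At the odd-width thresholds our bounds differ by a factor $\ln h$.*

Three features have no counterpart in the chain. First, an odd wire with $W\ge5$ can obey Dyson's law even when $\ln t$ has infinite mean. Second, the rule of [5] that only $\min(\alpha_0,\alpha_\infty)$ matters holds for every width except two. Third, for $d\ge2$ the relevant energy of a weakly coupled site is $t^2$ rather than $t$, as one would expect from second-order coupling to another such site. This raises the amplitude by a factor $2^{2d\alpha}$ over a simple count of isolated sites. The moment condition on the best of $2d$ bonds resembles that of Cox and Durrett in first-passage percolation [18].

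We have not determined the amplitudes in wires, or the localization lengths. For $d\ge2$, single-site trial states give $N(E)\ge ch^{-2d\alpha_0}$ for every finite $\alpha_0$, so a singularity at least this strong always persists. For $\alpha_0>1/(2d)$, however, (1) gives only the upper bound $N(E)=o(1/h)$. Whether (2) extends to that range remains open.

## Appendix. Proof of Lemma 3

(a) Sector $0$ has a single boundary state and a single matching. Its matrix $T_0$ is therefore invertible.

Inserting a particle at the left end either restores an $A$ site or deletes a $B$ site. The first operation adds a row. The second is equivalent, up to sign, to adding a unit row. Likewise, inserting a particle at the right end adds a column.

Border $T_0$ with all $W$ such rows and columns, and let $\Sigma$ be the $W\times W$ Schur complement. The determinants in sector $k$ are $\pm\det T_0$ times the $k\times k$ minors of $\Sigma$. Up to factors depending only on $W$,
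$$Z_k\asymp|\det T_0|\,s_1\cdots s_k,$$
where $s_1\ge\dots\ge s_W$ are the singular values of $\Sigma$. The claim follows from $s_{k+1}\le s_k$.

(b) The reflection preserves the sublattices and exchanges the two ends of each horizontal bond. It therefore exchanges particles and holes.

(c) In one of any two consecutive columns, a given particle may hop to an adjacent empty row while the others go straight. At most $W^2$ such hops connect any two configurations with the same particle number.

(d) A row covered by horizontal dimers can carry either a particle or a hole, according to the alignment of its dimers. Two adjacent rows covered by rungs and parallel horizontal pairs carry one of each. So one prescribed bond can be accommodated using at most one particle and one hole. Two bonds that share no row need at most two of each.

If two disjoint bonds share a row, some vertical cut separates them. When both lie within two adjacent rows, cover those rows by rungs, inserting a parallel pair at each prescribed horizontal bond.

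Otherwise the bonds are vertical, in rows $(y,y+1)$ and $(y+1,y+2)$. On each side of the cut, cover the rows of that side's bond by rungs. Cover the third row horizontally, without crossing the cut. These three rows carry at most two particles and at most two holes.

A central sector has at least one particle and one hole if $W\ge2$, and at least two of each if $W\ge4$. The remaining rows can therefore be covered horizontally so as to reach it. ∎
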